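\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\db}{\bar\partial}
\newcommand{\bs}{\backslash}
\newcommand{\W}{{\textstyle\bigwedge}}

\title[Fr\"olicher degeneration on solvmanifolds]
{A short proof of Kasuya's degeneration theorems for solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Kasuya. The first says that the Fr\"olicher spectral sequence of a complex parallelizable solvmanifold degenerates at $E_2$. The second says that, from $E_2$ on, the spectral sequence of a solvmanifold of splitting type degenerates no later than that of its nilmanifold fibre. We derive the first from a Bochner identity and Rellich's lemma, and the second from Hodge theory on the fibre and a partition of unity. No earlier computation of the cohomology of nilmanifolds or solvmanifolds is used.
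\end{abstract}

\maketitle

\section{Introduction}

For a compact complex manifold $M$, write $(E_r(M),d_r)$ for the Fr\"olicher spectral sequence, that is, the spectral sequence of the double complex $(A^{*,*}(M),\partial,\db)$ whose first page is Dolbeault cohomology. Let $r(M)$ be the least $r\ge1$ such that $d_s=0$ for all $s\ge r$. K\"ahler manifolds have $r(M)=1$. On nilmanifolds with left-invariant complex structures $r(M)$ is unbounded \cite{BR}, but it is at most $2$ on the complex parallelizable ones \cite{CFG}.

Kasuya \cite{K} proved the two theorems below, and the purpose of this paper is to simplify their proofs. Lattices are discrete and cocompact, and they act on the left.

\begin{theorem}\label{par}
If $\Gamma$ is a lattice in a simply connected complex solvable Lie group $G$, then $r(\Gamma\bs G)\le2$.
\end{theorem}

The second theorem concerns the following setting.

\begin{assumption}\label{ass}
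The group is $G=\C^n\ltimes_\phi N$, with the product complex structure, where:
\begin{enumerate}
\item $N$ is a simply connected nilpotent Lie group, with Lie algebra $\n$, carrying a left-invariant complex structure;
\item the automorphisms $\phi(t)$, $t\in\C^n$, are holomorphic;
\item they act semisimply on $\n$;
\item $\Gamma=\Gamma'\ltimes_\phi\Gamma''$ is a lattice in $G$, with $\Gamma'$ a lattice in $\C^n$ and $\Gamma''$ a lattice in $N$;
\item the inclusion $\W\n_\C^*\subset A^{*,*}(\Gamma''\bs N)$ is an isomorphism on $\db$-cohomology.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{split}
Under Assumption \ref{ass}, $r(\Gamma\bs G)\le\max\{2,\,r(\Gamma''\bs N)\}$.
\end{theorem}

Applying Theorem \ref{par} to $N$, one obtains:

\begin{corollary}
If in Assumption \ref{ass} the group $N$ is a complex Lie group, then $r(\Gamma\bs G)\le2$.
\end{corollary}

The proofs in \cite{K} start from finite-dimensional models of the Dolbeault complex, constructed in two other papers. The model for Theorem \ref{par} comes from \cite{KD}. Its construction uses Sakane's theorem \cite{S} extended to local systems, the Mostow fibration, Borel's spectral sequence, and Jordan decomposition along a nilpotent supplement of the nilradical. Theorem \ref{split} uses the model of \cite{KT} together with a theory of differential algebras with Poincar\'e duality. The later treatment by Kasuya and Stelzig \cite{KS} rests on the same models.

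We need none of these results. Our tools are the Hodge theorem, Rellich's lemma, Fourier series on a torus, the algebraic K\"unneth formula, and the nilpotency of the derived algebra of a solvable Lie algebra. In both theorems we show that, for a suitable metric, every harmonic form is a finite sum of left-invariant forms multiplied by unitary characters. For Theorem \ref{par} this follows from one inequality, Lemma \ref{bochner}, applied to metrics that shrink the directions of $[\g,\g]$. For Theorem \ref{split} it follows from one homotopy formula.

Several ideas are borrowed. The twisting by unitary characters, and the final decompositions into tensor products, are Kasuya's \cite{KT,KD,K}; see also \cite{CFG,PSU}. The shrinking metrics are modelled on Gromov's almost flat metrics \cite{G}. The principle that, under such a collapse, the low spectrum is carried by forms invariant along the fibres was established by Lott for the Hodge Laplacian and for Dirac-type operators \cite{L1,L2}. Our contribution is to apply it to $\db$ on a complex Lie group, where the estimate takes a few lines and no fibration is required. The homotopy formula in Section \ref{sec:split} is an explicit form of the usual Leray--Borel comparison argument.

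\section{Harmonic forms and unitary characters}\label{sec:char}

Let $G$ be a connected Lie group with Lie algebra $\g$, a left-invariant complex structure and a lattice $\Gamma$, and put $M=\Gamma\bs G$. Left-invariant forms and vector fields descend to $M$, and
\[
A^{*,*}(M)=C^\infty(M)\otimes\W\g_\C^*.
\]
By the \emph{coefficients} of a form we mean its coefficients in a basis of $\W\g_\C^*$. We use the probability measure on $M$ that is invariant under right translations. Real left-invariant vector fields generate right translations, so $Z^*=-\bar Z$ on $C^\infty(M)$ for all $Z\in\g_\C$.

Choose a left-invariant Hermitian metric. Let $Z_1,\dots,Z_m$ be an orthonormal basis of $\g^{1,0}$ with dual basis $z_1,\dots,z_m$. On $\W\g_\C^*$, let $e_a$ be exterior multiplication by $\bar z_a$, and let $\delta$ be the restriction of $\db$. The Leibniz rule gives
\begin{equation}\label{dbar}
\db=\sum_a\bar Z_a\otimes e_a+1\otimes\delta,\qquad
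\db^*=-\sum_a Z_a\otimes e_a^*+1\otimes\delta^*.
\end{equation}
A form is \emph{harmonic} if it is killed by $\db$ and $\db^*$. By the Hodge theorem, the harmonic forms make up a finite-dimensional space which maps isomorphically onto $E_1(M)$.

Fix a connected Lie subgroup $N\supset[G,G]$, and let $\X$ be the set of unitary characters of $G$ that are trivial on $\Gamma N$. We view them as functions on $M$. They are the characters of the compact torus $T=G/\overline{\Gamma N}$. Suppose $f\in L^2(M)$ is invariant under right translation by $N$. Since $N$ is normal, the lift of $f$ to $G$ is invariant under left translation by $\Gamma N$, hence by its closure, and so $f$ comes from $L^2(T)$. Fourier series on $T$ therefore give:
\begin{equation}\label{fourier}
\X\text{ is an orthonormal basis of the space }L^2(M)^N\text{ of $N$-invariant functions.}
\end{equation}
For $\chi\in\X$ the form $\chi^{-1}d\chi$ is left-invariant. Hence
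\[
B_\chi=\chi\cdot\W\g_\C^*\qquad\text{and}\qquad B=\bigoplus_{\chi\in\X}B_\chi
\]
are double subcomplexes of $A^{*,*}(M)$; the sum is algebraic. A form is orthogonal to $B$ exactly when its coefficients are orthogonal to $\X$.

\begin{lemma}\label{criterion}
Suppose that, for some left-invariant Hermitian metric, no nonzero harmonic form is orthogonal to $B$. Then the inclusion of $B$ induces isomorphisms
\[
\bigoplus_{\chi\in\X}E_r(B_\chi)\cong E_r(M)\qquad(r\ge1)
\]
commuting with $d_r$.
\end{lemma}

\begin{proof}
It suffices to treat $r=1$, since an isomorphism on one page induces isomorphisms on all later pages. The operator $f\mapsto\langle f,\chi\rangle\chi$ commutes with right translations, and so with left-invariant vector fields. Applied to coefficients, it is the orthogonal projection $P_\chi$ onto $B_\chi$. By \eqref{dbar}, $P_\chi$ commutes with $\db$ and $\db^*$.

If $b\in B$ and $b=\db v$, then $b=\db\sum P_\chi v$, where the sum runs over the finitely many $\chi$ occurring in $b$. This proves injectivity. If $u$ is harmonic, the forms $P_\chi u$ are harmonic and pairwise orthogonal, so only finitely many are nonzero. Then $u-\sum P_\chi u$ is harmonic and orthogonal to $B$, hence zero. Thus $u\in B$, which proves surjectivity.
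\end{proof}

\section{Proof of Theorem \ref{par}}

Let $G$ be a complex solvable Lie group, and take $N=[G,G]$ in Section \ref{sec:char}. Because $G$ is a complex Lie group,
\begin{equation}\label{commute}
[\g^{1,0},\g^{0,1}]=0.
\end{equation}

\begin{lemma}\label{bochner}
Fix a left-invariant Hermitian metric and an orthonormal basis $Z_a$ of $\g^{1,0}$. Let $f_I$ be the coefficients of a harmonic form $u$ in an orthonormal basis of $\W\g_\C^*$, and let $\|\delta\|$ be the operator norm of $\delta$. Then
\[
\sum_I\sum_a\|\bar Z_af_I\|^2\le2\|\delta\|^2\sum_I\|f_I\|^2.
\]
\end{lemma}

\begin{proof}
Put $D=\sum_a\bar Z_a\otimes e_a$. The operator $e_ae_b^*+e_b^*e_a$ is $1$ for $a=b$ and $0$ otherwise. By \eqref{commute}, therefore,
\[
DD^*+D^*D=-\sum_{a,b}Z_b\bar Z_a\otimes(e_ae_b^*+e_b^*e_a)=-\sum_aZ_a\bar Z_a\otimes1.
\]
So the left side of the inequality equals $\|Du\|^2+\|D^*u\|^2$. Since $u$ is harmonic, \eqref{dbar} gives $Du=-\delta u$ and $D^*u=-\delta^*u$.
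\end{proof}

We now enlarge the left side of this inequality while keeping $\|\delta\|$ bounded.

\begin{lemma}\label{shrink}
For some left-invariant Hermitian metric, no nonzero harmonic form is orthogonal to $B$.
\end{lemma}

\begin{proof}
Put $\g_0=\g^{1,0}$, $\g_1=[\g_0,\g_0]$ and $\g_{j+1}=[\g_1,\g_j]$ for $j\ge1$. These are ideals of $\g_0$ with $[\g_i,\g_j]\subset\g_{i+j}$ for all $i,j\ge0$. As $\g_0$ is solvable, $\g_1$ is nilpotent, so $\g_j=0$ for large $j$. Choose a basis $Z_a$ of $\g_0$ and integers $w_a\ge0$ such that each $\g_j$ is spanned by the $Z_a$ with $w_a\ge j$. In $[Z_a,Z_b]=\sum_k c_{ab}^kZ_k$ we then have $c_{ab}^k=0$ unless $w_k\ge w_a+w_b$.

For $s=1,2,\dots$ consider the metric for which the vectors $s^{w_a}Z_a$ are orthonormal. Their structure constants $s^{w_a+w_b-w_k}c_{ab}^k$ are bounded independently of $s$. By \eqref{commute}, the matrix entries of $\delta$ in the associated orthonormal basis of $\W\g_\C^*$ are fixed linear combinations of the conjugates of these constants. Hence $2\|\delta\|^2\le C$ with $C$ independent of $s$.

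Suppose that each of these metrics has a nonzero harmonic form orthogonal to $B$. At least one nonzero coefficient of that form satisfies the inequality of Lemma \ref{bochner} by itself. Normalizing it, we get $f_s\in C^\infty(M)$ with
\[
\|f_s\|=1,\qquad f_s\perp\X,\qquad\sum_as^{2w_a}\|\bar Z_af_s\|^2\le C.
\]
Since $Z_a$ commutes with its adjoint $-\bar Z_a$, we have $\|Z_af_s\|=\|\bar Z_af_s\|$. Thus all first derivatives of $f_s$ are bounded in $L^2(M)$. By Rellich's lemma, a subsequence converges in $L^2(M)$ to a function $f$ with $\|f\|=1$ and $f\perp\X$.

If $w_a\ge1$, then $Z_af_s$ and $\bar Z_af_s$ tend to $0$, so $Z_af=\bar Z_af=0$ as distributions. These vector fields span $[\g,\g]_\C$. Hence $f$ is $N$-invariant, which contradicts \eqref{fourier}.
\end{proof}

By Lemmas \ref{criterion} and \ref{shrink}, it remains to show that the spectral sequence of each $B_\chi$ degenerates at $E_2$. Write $\chi^{-1}d\chi=\theta'+\theta''$ with $\theta'$ of type $(1,0)$ and $\theta''$ of type $(0,1)$. Let $\alpha$ and $\beta$ be left-invariant forms of types $(p,0)$ and $(0,q)$. By \eqref{commute} we have $\db\alpha=0$ and $\partial\beta=0$, so
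\begin{align*}
\partial(\chi\,\alpha\wedge\beta)&=\chi\,(\partial\alpha+\theta'\wedge\alpha)\wedge\beta,\\
\db(\chi\,\alpha\wedge\beta)&=(-1)^p\chi\,\alpha\wedge(\db\beta+\theta''\wedge\beta).
\end{align*}
Thus $B_\chi$ is the tensor product of the two simple complexes $(\W^{*,0}\g_\C^*,\partial+\theta'\wedge)$ and $(\W^{0,*}\g_\C^*,\db+\theta''\wedge)$. By the K\"unneth formula, $E_2(B_\chi)$ is spanned by the classes of the forms $\chi\,\alpha\wedge\beta$ with $\alpha$ and $\beta$ cocycles of these complexes. Such forms are $d$-closed, so $d_r=0$ for all $r\ge2$. This proves Theorem \ref{par}.\qed

\section{Proof of Theorem \ref{split}}\label{sec:split}

Let $G$, $N$ and $\Gamma$ be as in Assumption \ref{ass}. We apply Section \ref{sec:char} with this $N$. The set $\X$ consists of all characters of $\C^n$ that are trivial on $\Gamma'$, since these are automatically unitary. Put $F=\Gamma''\bs N$. Then $M=\Gamma\bs G$ is the quotient of $\C^n\times F$ by the biholomorphisms
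\[
\tau_\lambda(t,x)=(t+\lambda,\phi(\lambda)x),\qquad\lambda\in\Gamma',
\]
and we identify forms on $M$ with their lifts to $\C^n\times F$.

Let $K=\W\n_\C^*\subset A^{*,*}(F)$. By conditions (2) and (3), $K$ is a direct sum of double complexes
\[
K=\bigoplus_\mu K_\mu,\qquad K_\mu=\{\omega\in K:\phi(t)^*\omega=\mu(t)\omega\text{ for all }t\},
\]
where $\mu$ runs over characters $\C^n\to\C^*$. For $\omega\in K_\mu$, the form $\mu^{-1}\omega$ is left-invariant on $G$. Writing $\W\fa_\C^*$ for the constant forms on $\C^n$, we therefore have
\begin{equation}\label{inv}
\W\g_\C^*=\bigoplus_\mu\mu^{-1}\,\W\fa_\C^*\otimes K_\mu.
\end{equation}
Let $S=A^{*,*}(\C^n)\otimes K\subset A^{*,*}(\C^n\times F)$. By \eqref{inv}, a form on $M$ that lies in $S$ has coefficients depending only on $t$, so they are $N$-invariant.

\begin{lemma}\label{fibre}
Every $\db$-closed form $u$ on $M$ is $\db$-cohomologous on $M$ to a form in $S$.
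\end{lemma}

\begin{proof}
Give $F$ a left-invariant Hermitian metric, with harmonic projection $\Pi$ and Green operator $\mathcal G$, and put $h=\db^*\mathcal G$. By \eqref{dbar} for $F$, the finite-dimensional space $K$ is stable under $\db$ and $\db^*$. It is therefore spanned by eigenforms of the Laplacian, and so it is stable under $\Pi$ and $h$. By condition (5), every harmonic form on $F$ is $\Pi\omega$ for some $\omega\in K$. Thus
\[
\db h+h\db=1-\Pi,\qquad h(K)\subset K,\qquad\operatorname{im}\Pi\subset K.
\]
A form on $\C^n\times F$ is a sum of terms $dt_I\wedge d\bar t_J\wedge v(t)$ with $v:\C^n\to A^{*,*}(F)$ smooth. Let $\Pi$ and $h$ act on $v(t)$, the latter with the sign $(-1)^{|I|+|J|}$. These operators are continuous in the $C^\infty$ topology and do not depend on $t$, so $h$ anticommutes with $\sum_j d\bar t_j\wedge\partial/\partial\bar t_j$. Hence $\db h+h\db=1-\Pi$ holds on $\C^n\times F$ as well, with $h(S)\subset S$ and $\operatorname{im}\Pi\subset S$.

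Choose $\rho\in C_c^\infty(\C^n)$ with $\sum_{\lambda\in\Gamma'}\rho(t+\lambda)=1$. For a compactly supported form $v$ on $\C^n\times F$, the locally finite sum $\sigma(v)=\sum_\lambda\tau_\lambda^*v$ is a form on $M$. The map $\sigma$ commutes with $\db$, and $\sigma(\rho u)=u$. Since $\db hu=u-\Pi u$, we obtain
\begin{equation}\label{homotopy}
u-\db\,\sigma(\rho\,hu)=\sigma(\rho\,\Pi u)-\sigma(\db\rho\wedge hu).
\end{equation}
Let $\mathcal I^k$ be the space of forms on $\C^n\times F$ all of whose terms contain at least $k$ of the $d\bar t_j$. Both $S$ and $\mathcal I^k$ are preserved by $h$ and by every $\tau_\lambda^*$. Multiplication by $\db\rho$ preserves $S$ and maps $\mathcal I^k$ into $\mathcal I^{k+1}$. So if $u\in S+\mathcal I^k$, then the right side of \eqref{homotopy} is a form on $M$, cohomologous to $u$, which lies in $S+\mathcal I^{k+1}$. Every form lies in $\mathcal I^0$, and $\mathcal I^{n+1}=0$, so $n+1$ such steps prove the lemma.
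\end{proof}

Take any left-invariant Hermitian metric on $M$, and let $u$ be a harmonic form orthogonal to $B$. By Lemma \ref{fibre}, $u=v+\db w$ where $v$ has $N$-invariant coefficients. Now $u\perp v$ by \eqref{fourier}, and $u\perp\db w$ because $\db^*u=0$. Hence $u=0$, and Lemma \ref{criterion} applies. By \eqref{inv}, $B$ is the direct sum of the double complexes
\[
B_{\chi,\mu}=\chi\mu^{-1}\,\W\fa_\C^*\otimes K_\mu,\qquad\chi\in\X.
\]

\begin{lemma}\label{vanish}
If $\chi\ne\mu$, then $E_2(B_{\chi,\mu})=0$.
\end{lemma}

\begin{proof}
The character $\psi=\chi\mu^{-1}$ is not constant, so one of the vector fields $Y=\partial/\partial t_j$ or $Y=\partial/\partial\bar t_j$ satisfies $Y\psi=c\psi$ with a constant $c\ne0$. Contraction $\iota$ with $Y$ preserves $B_{\chi,\mu}$, and there Cartan's formula reads $d\iota+\iota d=c$. We separate bidegrees. If $Y$ has type $(0,1)$, then $\db\iota+\iota\db=c$, so already $E_1=0$. If $Y$ has type $(1,0)$, then $\db\iota+\iota\db=0$ and $\partial\iota+\iota\partial=c$. In that case $\iota$ acts on $E_1$ with $d_1\iota+\iota d_1=c$, so $E_2=0$.
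\end{proof}

The summands with $\chi=\mu$ add up to $\W\fa_\C^*\otimes K'$, where $K'=\bigoplus_{\mu\in\X}K_\mu$ and both differentials vanish on the first factor. Consequently
\begin{equation}\label{pages}
E_r(M)\cong\W\fa_\C^*\otimes E_r(K')\qquad(r\ge2),
\end{equation}
with $d_r$ acting, up to sign, on the second factor. The double complex $K'$ is a direct summand of $K$, and by condition (5) the spectral sequence of $K$ agrees with that of $F$ from $E_1$ on. So $d_r$ vanishes on $E_r(K')$ for $r\ge r(F)$. By \eqref{pages}, it vanishes on $E_r(M)$ for $r\ge\max\{2,r(F)\}$. This proves Theorem \ref{split}.\qed

\section{Examples and remarks}

The number $2$ cannot be lowered in either theorem, because a holomorphic $1$-form that is not closed forces $d_1\ne0$. In Theorem \ref{par}, such a form exists among the left-invariant ones whenever $G$ is not abelian. For Theorem \ref{split} we recall an example from \cite{K}.

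\begin{example}
Let $N=\C^2$ with coordinates $y_1,y_2$, let $n=1$, and let $\phi(t)=\operatorname{diag}(e^{\operatorname{Re}t},e^{-\operatorname{Re}t})$. Choose $a>0$ with $e^a+e^{-a}=3$, and put $\Gamma'=a\Z+2\pi i\Z$. The matrix $\phi(a)$ is conjugate to an element of $SL(2,\Z)$, so $\phi(\Gamma')$ preserves a lattice $\Gamma''\subset\C^2$. The fibre $F$ is a complex torus, so $r(F)=1$. The form $e^{-t}dy_1$ descends to $M$, is holomorphic, and is not closed. Hence $r(M)=2$. This form lies in $B_{\chi,\mu}$ with $\chi=e^{-i\operatorname{Im}t}$ and $\mu=e^{\operatorname{Re}t}$, which shows that Lemma \ref{vanish} fails for $E_1$.
\end{example}

\begin{remark}
The group $\Gamma'$ acts on $E_r(K_\mu)$ through $\mu$. Thus $E_r(K')$ in \eqref{pages} is the space $E_r(F)^{\Gamma'}$ of monodromy invariants. For $r\ge2$, the differential $d_r$ of $M$ vanishes if and only if that of $F$ vanishes on these invariants.
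\end{remark}

\begin{remark}
According to the recent preprint \cite[Theorem 1.1]{HST}, condition (5) of Assumption \ref{ass} holds for every nilmanifold with a left-invariant complex structure. We have kept it as a hypothesis, as in \cite{K}, and our proofs do not depend on that result.
\end{remark}

\end{document}
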